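\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Liouville Quantum Gravity on the unit disk\\ with real cosmological constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Rhodes and Vargas constructed Liouville theory on the disk for nonnegative cosmological constants. We find the necessary and sufficient condition for its existence when these constants are arbitrary real numbers, for all $\gamma\in(0,2]$ and any number of insertions. The boundary constant may be negative down to an explicit threshold, which does not depend on the bulk insertions and depends on the boundary insertions only through the heaviest one. We decide the case of equality and give the order of the blow-up at the threshold.
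\end{abstract}

\noindent{\bf Key words or phrases:} Liouville Quantum Gravity, Seiberg bounds, Gaussian multiplicative chaos, FKG inequality, reflection positivity.

\tableofcontents

\section{Introduction}

Liouville theory on the unit disk $\D$ describes a random metric $e^{\gamma\phi}|dz|^2$. Given $\gamma\in(0,2]$, $Q=\frac\gamma2+\frac2\gamma$, and marked points $z_i\in\D$, $s_j\in\partial\D$, its partition function is the formal integral
\[
\int\prod_ie^{\alpha_i\phi(z_i)}\prod_je^{\frac{\beta_j}2\phi(s_j)}
\exp\Big(-\frac1{4\pi}\int_\D|\nabla\phi|^2-\frac Q{2\pi}\int_{\partial\D}\phi-\mu\int_\D e^{\gamma\phi}-\mu_\partial\int_{\partial\D}e^{\frac\gamma2\phi}\Big)D\phi .
\]
Following the work \cite{DKRV} on the sphere, Huang, Rhodes and Vargas \cite{HRV} gave a meaning to this expression for $\mu,\mu_\partial\ge0$. Their main theorem says that, when $\mu>0$, it is finite and nonzero exactly under the Seiberg bounds
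\begin{equation}\label{seiberg}
\sigma:=\sum_i\alpha_i+\frac12\sum_j\beta_j-Q>0,\qquad \forall i\ \ \alpha_i<Q,\qquad\forall j\ \ \beta_j<Q .
\end{equation}

Geometry gives no reason to stop at $\mu_\partial=0$. In the classical theory the critical points of the action are metrics of Gauss curvature $-\pi\mu\gamma^2$ whose boundary has geodesic curvature $-\pi\mu_\partial\gamma^2/2$. Negative values of $\mu_\partial$ correspond to convex boundaries, and the natural limit is the horocycle, $\mu_\partial=-\sqrt{\mu/(\pi\gamma^2/4)}$. In the quantum theory a negative $\mu_\partial$ gives an exponential reward to the boundary length, a random variable with only finitely many moments. The integral can converge only because a long boundary forces a large area.

The purpose of this paper is to determine exactly when it does. Set
\begin{equation}\label{kappa}
\kappa=\Big(\sin\frac{\pi\gamma^2}4\Big)^{-1/2}\quad(\gamma<2),\qquad\qquad\kappa=(2\pi)^{-1/4}\quad(\gamma=2),
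\end{equation}
and let $\beta_*$ be the largest boundary weight ($\beta_*=0$ if there is none). We show that, for $\mu>0$ and under \eqref{seiberg}, the theory exists if and only if
\[
\mu_\partial\ge-\kappa\sqrt\mu\quad\text{when }\beta_*<\gamma,\qquad\qquad
\mu_\partial>-\kappa\sqrt\mu\,\cos\frac{\pi\gamma(\beta_*-\gamma)}4\quad\text{when }\beta_*\ge\gamma .
\]
Theorem \ref{th:main} is the full classification over $(\mu,\mu_\partial)\in\R^2$. It follows from Theorem \ref{th:rate}, which says that the partition function factorizes over the boundary insertions, up to bounded factors, all the way to the threshold.

\subsection{On the relation with earlier works}

The probabilistic treatments subsequent to \cite{HRV} that we know of keep a sign condition. For instance, \cite{ARSZ} allows complex and piecewise constant $\mu_\partial$ but assumes $\operatorname{Re}\mu_\partial\ge0$. Huang \cite{Hua} studies polynomial moments of the area divided by powers of the length. We need exponential moments of the opposite quotient.

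For $\gamma<2$ and the few configurations without moduli, the formulas predicted in physics, among them those of \cite{FZZ,Hos}, were proved for $\mu_\partial>0$ by Ang, Remy and Sun \cite{ARS} and by Ang, Remy, Sun and Zhu \cite{ARSZ}. We use two of these formulas as inputs, and the value of $\kappa$ comes from them. For one bulk and one boundary insertion, our result is a short consequence of \cite{ARSZ} (Lemma \ref{lem:one}). What is new is the passage to arbitrary insertions, including at the threshold, where H\"older's inequality leaves no room, and the extension to $\gamma=2$. For $\beta_*>\gamma$, the threshold is the value of $\mu_\partial$ at which $\beta_*$ is the weight of the lowest bound state in the spectrum predicted by Teschner \cite{Tes}.

The proof adapts three classical ideas: correlation inequalities by lattice approximation \cite{GRS}, the Keller--Osserman bound for $\Delta u\geq e^{u}$ \cite{Oss}, of which Lemma \ref{lem:down} is a probabilistic version, and reflection positivity \cite{FILS}. The first two show that the boundary interaction is insensitive to the bulk. The third separates the boundary insertions from each other.

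\section{Background and preliminary results}

We write $f\asymp g$ if $C^{-1}g\le f\le Cg$ in $[0,\infty]$. Constants $C\in(0,\infty)$ may change from line to line. They never depend on the parameters called $t$ and $N$ below.

\subsection{Free fields and chaos measures}

Let $X$ be the Gaussian Free Field (GFF) on $\D$ with covariance $G(z,z')=-\ln(|z-z'||1-z\overline{z'}|)$. If $\phi$ is a GFF, with Neumann condition where the length is concerned, and $\phi_\epsilon$ denotes its circle or half-circle average, the area and length measures are
\[
A_\phi=\lim_{\epsilon\to0}\epsilon^{\gamma^2/2}e^{\gamma\phi_\epsilon}d^2z,\qquad L_\phi=\lim_{\epsilon\to0}\epsilon^{\gamma^2/4}e^{\gamma\phi_\epsilon/2}|dz| ,
\]
with an extra factor $\sqrt{\ln(1/\epsilon)}$ in both when $\gamma=2$.\footnote{These limits are the definitions in \cite{HRV}, and they fix the value of $\kappa$. By reflection, $\E[X_\epsilon^2]=-2\ln\epsilon+o(1)$ on $\partial\D$. The additional constant $-1$ printed in \cite[Proposition 2.1]{HRV} should therefore be omitted.} They are local functions of the field and are covariant under $\phi\mapsto\phi\circ\Psi+Q\ln|\Psi'|$ for conformal $\Psi$. They satisfy $A_{\phi+f}=e^{\gamma f}A_\phi$ and $L_{\phi+f}=e^{\gamma f/2}L_\phi$, which we take as definitions when $f$ has logarithmic singularities. Fixed segments and circles carry no area, and fixed points carry no length. See \cite{RV,Pow}.

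Given finitely many distinct marked points with real weights, put
\[
H=\sum_i\alpha_iG(\cdot,z_i)+\sum_j\frac{\beta_j}2G(\cdot,s_j),\qquad \mathcal A=A_{X+H}(\D),\qquad\mathcal L=L_{X+H}(\partial\D).
\]
Up to a positive factor independent of $\mu$ and $\mu_\partial$, the partition function of \cite[Proposition 3.2]{HRV} is
\begin{equation}\label{Pi}
\Pi(\mu,\mu_\partial)=\int_\R e^{\sigma c}\,\E\big[\exp\big(-\mu e^{\gamma c}\mathcal A-\mu_\partial e^{\gamma c/2}\mathcal L\big)\big]\,dc .
\end{equation}
We recall the following from \cite[proof of Theorem 3.1 and Section 4]{HRV}. If some $\beta_j\ge Q$, then $\mathcal A=\mathcal L=\infty$. If all $\beta_j<Q$, then $0<\mathcal L<\infty$, and $\mathcal A>0$ is almost surely finite or almost surely infinite according to whether all $\alpha_i<Q$ or not.

\subsection{Convexity and positive association}

Let $\psi$ be a GFF with law $\P$. A \emph{chaos mass} is an almost surely finite variable $V=\int w\,dA_\psi$, where $w\ge0$ is deterministic and continuous off finitely many points, segments and circles.

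\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item If $V$ is a chaos mass, then $k\mapsto-\ln\E[\exp(-e^{\gamma k}V)]$ is convex.
\item If $\mathbf P\propto e^{-V}\P$ and $\xi$ is a Gaussian linear functional of $\psi$, then $\mathbf E[e^{\xi-\mathbf E\xi}]\le e^{\operatorname{Var}_\P(\xi)/2}$.
\item If $(V_i)$ are chaos masses, possibly with different $\gamma$, and $(\ln V_i)$ is tight in $\R$, then $\P(\ln V_i\le-k)\le Ce^{-k^2/C}$ for all $i$ and $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By regularization and Riemann sums, $V$ is a limit in probability of variables $e^{f}$, with $f$ a convex function of finitely many Gaussian coordinates. For such variables, (1) is Pr\'ekopa's theorem. Item (2) follows by applying the Brascamp--Lieb variance inequality to the measures tilted by $e^{\lambda\xi}$ and integrating twice in $\lambda$. Both inequalities are in \cite{BL}. By Ehrhard's inequality \cite{Ehr}, the standard normal quantile of $\P(f\le u)$ is concave in $u$. Tightness gives $u_1<u_2$ with $\P(f\le u_1)\le\frac13$ and $\P(f\le u_2)\ge\frac23$ for all close enough approximants. So this quantile tends to $-\infty$ at least linearly as $u\to-\infty$, which is (3). All three statements pass to the limit.
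\end{proof}

Call a random variable \emph{increasing} if it is a limit in probability of variables $f(\psi(g_1),\dots,\psi(g_k))$, with $f$ bounded, continuous and nondecreasing in each coordinate, and with test functions $g_i\ge0$. This class is stable under limits in probability and under continuous nondecreasing operations. It contains chaos masses, lengths, circle averages, and values of harmonic extensions.

Let $\Sigma_T=[0,2]\times(\R/T\Z)$, with coordinates $(x,y)$. The GFF on $\Sigma_T$ always has Neumann condition at $x=0$ and zero Dirichlet condition at $x=2$. Its covariance is denoted by $G_T$.

\begin{lemma}[FKG inequality]\label{lem:fkg}
Let $\psi$ be the Dirichlet GFF on a disk or the GFF on $\Sigma_T$. Let $\xi$ be a Gaussian linear functional and $V$ a chaos mass, either of which may vanish. Under the probability measure proportional to $e^{\xi-V}\P$, bounded increasing variables are nonnegatively correlated.
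\end{lemma}

The proof is in Appendix \ref{app:fkg}. The lemma extends to unbounded variables by truncation.

\subsection{Two exact formulas}

For $0<\operatorname{Re}x<Q$, the double sine function is given by
\[
\ln S(x)=\int_0^\infty\Big(\frac{\sinh((Q/2-x)v)}{2\sinh(\gamma v/4)\sinh(v/\gamma)}-\frac{Q-2x}v\Big)\frac{dv}v .
\]
For real $x$ and $u$, taking real parts shows that $\ln|S(x+iu)|-\pi(x-Q/2)|u|$ is the cosine transform of the integrand at $x$, which is integrable. Hence
\begin{equation}\label{Sasymp}
|S(x+iu)|\asymp e^{\pi(x-Q/2)|u|},\qquad u\in\R,
\end{equation}
locally uniformly in $\gamma\in(0,2]$ and $x\in(0,Q)$.

\begin{theorem}\label{th:exact}
Let $\gamma\in(0,2]$.
\begin{enumerate}
\item Take one bulk insertion $\alpha<Q$ at $0$ and one boundary insertion $\beta<Q$, with $\alpha+\beta/2>Q$. There is a constant $C$ such that $\Pi(1,\kappa\cos\theta)=C\,I(\theta)$ for $\theta\in(0,\frac\pi2)$, where
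\[
I(\theta)=\int_\R e^{4\theta u/\gamma}\,\bigg|\frac{S\big(\frac12(\alpha+\frac\beta2-Q)+iu\big)}{S\big(\frac12(\alpha-\frac\beta2+Q)+iu\big)}\bigg|^2du .
\]
\item Let $p\in(0,1)$ and take a single insertion $\alpha=Q-\gamma p/2$ at $0$. Under the probability measure proportional to $\mathcal L^p\P$, the variable $\mathcal L^2/\mathcal A$ has density proportional to $u^{p-1}e^{-\kappa^2u/4}$ on $(0,\infty)$.
\end{enumerate}
\end{theorem}

For $\gamma<2$ these are \cite[Theorem 1.2]{ARSZ} and \cite[Theorem 1.2]{ARS}, transported from the half-plane to the disk. In the first, the contour can be taken to be the imaginary axis because both arguments of $S$ have real part in $(0,Q)$. The case $\gamma=2$ is proved in Section \ref{sec:crit}, without using Section \ref{sec:main}.

\section{Liouville Quantum Gravity with real cosmological constants}\label{sec:main}

\subsection{Existence of the partition function}

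From now on we assume $\beta_j<Q$ for all $j$. Otherwise the exponent in \eqref{Pi} is $\infty-\infty$ when the two constants have opposite signs. With the convention $0\cdot\infty=0$, formula \eqref{Pi} defines $\Pi(\mu,\mu_\partial)\in[0,\infty]$ for all real $\mu,\mu_\partial$. When $0<\Pi<\infty$, the normalized integrand defines the law of the Liouville field $X+H+c$.

\begin{theorem}[Seiberg bounds for real cosmological constants]\label{th:main}
Let $\gamma\in(0,2]$ and $\mu,\mu_\partial\in\R$. Then $0<\Pi(\mu,\mu_\partial)<\infty$ if and only if $\sigma>0$ and one of the following holds:
\begin{enumerate}
\item $\mu=0$ and $\mu_\partial>0$;
\item $\mu>0$, $\alpha_i<Q$ for all $i$, $\mu_\partial\ge-\kappa\sqrt\mu$, and
\[
\mu_\partial>-\kappa\sqrt\mu\,\cos\frac{\pi\gamma(\beta_j-\gamma)}4\qquad\text{for every $j$ such that $\beta_j\ge\gamma$.}
\]
\end{enumerate}
\end{theorem}

For $t\in[0,\kappa]$ and $\beta<Q$, set
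\[
\theta(t)=\arccos(-t/\kappa)\in[\tfrac\pi2,\pi],\qquad\theta_\beta=\frac{\pi\gamma}4(2Q-\beta)=\pi-\frac{\pi\gamma}4(\beta-\gamma)>\frac\pi2 .
\]

\begin{theorem}[Factorization]\label{th:rate}
Let $\gamma\in(0,2]$ and assume \eqref{seiberg}. Then $\Pi(1,-t)=\infty$ for $t>\kappa$, and, with $1/0=\infty$,
\begin{equation}\label{rate}
\Pi(1,-t)\asymp\prod_j\frac1{(\theta_{\beta_j}-\theta(t))_+},\qquad t\in[0,\kappa].
\end{equation}
\end{theorem}

Put $t_c=\kappa\cos(\pi\gamma(\beta_*-\gamma)_+/4)$ and let $k$ be the number of boundary insertions of weight $\beta_*$. As $t\uparrow t_c$, the partition function stays bounded if $\beta_*<\gamma$. It is of order $(t_c-t)^{-k/2}$ if $\beta_*=\gamma$, and of order $(t_c-t)^{-k}$ if $\beta_*>\gamma$.

\begin{proof}[Proof of Theorem \ref{th:main} from Theorem \ref{th:rate}]
If $\mu<0$, or if $\mu=0$ and $\mu_\partial\le0$, the integral over $c$ diverges almost surely. The case $\mu=0$, $\mu_\partial>0$ is in \cite{HRV}. Let $\mu>0$. If some $\alpha_i\ge Q$, then $\Pi=0$. Otherwise $\Pi>0$, and the integral diverges at $c=-\infty$ unless $\sigma>0$. Under \eqref{seiberg}, a shift of $c$ gives $\Pi(\mu,\mu_\partial)=\mu^{-\sigma/\gamma}\Pi(1,\mu_\partial/\sqrt\mu)$. This is nonincreasing in $\mu_\partial$, and Theorem \ref{th:rate} says when it is finite.
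\end{proof}

The rest of this section proves Theorem \ref{th:rate}.

\subsection{Changing the bulk}

Identify $\D\setminus\{0\}$ with $[0,\infty)\times(\R/2\pi\Z)$ through $z=e^{-(x+iy)}$, keeping the notation $X$ and $G$. Let $\Lambda$ be the infinite measure describing $\psi=X+c$ under $\P\otimes dc$, so that $c$ is the boundary mean of $\psi$. Let $\Omega_r=\{x<r\}$ and let $\F_r$ be generated by the field on $\Omega_r$. Given $\F_r$, the field on $\{x>r\}$ is the sum of a Dirichlet GFF and of the harmonic extension $h_r$, which is bounded as $x\to\infty$.

We need two Gaussian identities. Let $v$ be smooth, compactly supported and harmonic near $x=0$, with $\partial_xv$ equal to a constant $\sigma'$ on $x=0$. Then $\rho_v=-\Delta v/2\pi$ has total mass $\sigma'$. The Cameron--Martin theorem and Green's formula give
\begin{equation}\label{CM}
\Lambda[e^{\sigma'c}\Phi(\psi+v)]=C\,\Lambda[e^{\rho_v(\psi)}\Phi(\psi)]\qquad\text{for all }\Phi\geq0 .
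\end{equation}
Next, let $R>r$ and consider the GFF with Neumann condition at $x=0$ and Dirichlet condition at $x=R$. Comparing Dirichlet energies mode by mode, we see that its law on $\Omega_r$ has density $Ce^{-q_R(\psi)}$ with respect to $\Lambda$, where
\begin{equation}\label{dens}
q_R(\psi)=\frac{\hat\psi_0^2}{2(R-r)}+\sum_{n\ge1}n\big(\coth(n(R-r))-1\big)|\hat\psi_n|^2
\end{equation}
and $\hat\psi_n$ are the Fourier coefficients of $\psi(r,\cdot)$.

Fix the boundary insertions. We introduce two auxiliary partition functions for $t\ge0$. First, put
\[
H_\partial=\sum_j\frac{\beta_j}2(G(\cdot,s_j)-x),\qquad L=L_{\psi+H_\partial}(\{x=0\}),\qquad A_r=A_{\psi+H_\partial}(\Omega_r).
\]
For $r>0$ and a smooth function $\rho$ with compact support in $\{x>0\}$ and positive integral, define
\[
Z_{\rho,r}(t)=\Lambda\big[e^{\rho(\psi)+tL-A_r}\big].
\]
Integrating over $c$ and using Lemma \ref{lem:convex}(3), we get $0<Z_{\rho,r}(0)<\infty$. Let $\P_{\rho,r}$ be the probability measure proportional to $e^{\rho(\psi)-A_r}\Lambda$. It satisfies the FKG inequality. Indeed, apply Lemma \ref{lem:fkg} with a Dirichlet condition at $x=R$, use \eqref{dens} on a collar containing all the supports, and let $R\to\infty$, so that $q_R\downarrow0$.

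Second, let $\psi$ be the GFF on $\Sigma_T$, place the insertions at the corresponding points of $\R/T\Z$, and define
\[
Z_T(t)=\E\big[\exp\big(tL_\phi(\{x=0\})-A_\phi(\{x<1\})\big)\big],\qquad\phi=\psi+\sum_j\frac{\beta_j}2G_T(\cdot,s_j).
\]

The next lemma says that the area term keeps the field low in the bulk, however high it is near the boundary. It is proved in Appendix \ref{app:down}.

\begin{lemma}\label{lem:down}
Let $0<3\delta\le r\wedge1$, with $\rho=0$ on $\Omega_{3\delta}$, and put $h^*=\sup_{x\ge3\delta}h_{2\delta}$. For each $\lambda\ge0$ there is a deterministic $C$ such that $\E_{\rho,r}[e^{\lambda h^*}\mid\F_\delta]\le C$.
\end{lemma}

\begin{proposition}\label{prop:bulk}
For all $\rho,r,T$ as above and all bulk insertions satisfying \eqref{seiberg},
\[
\Pi(1,-t)\asymp Z_{\rho,r}(t)\asymp Z_T(t),\qquad t\in[0,\infty).
\]
\end{proposition}

\begin{proof}
By monotone convergence we may replace $e^{tL}$ by $F=e^{t(L\wedge N)}$. Let $\P^F\propto F\,\P_{\rho,r}$. Since $F$ is $\F_\delta$-measurable, $\E^F[e^{\lambda h^*}]\le C$. Given $\F_{2\delta}$, we have $\psi=h_{2\delta}+Y$ on $\{x>2\delta\}$. The law of $Y$ is that of a fixed field $Y_0$, a Dirichlet GFF plus a bounded deterministic function, weighted by $e^{-V}$ for some chaos mass $V$. By Lemma \ref{lem:fkg}, increasing functions of $Y$ are stochastically smaller than the same functions of $Y_0$. As $h_{2\delta}\le h^*$ on $\{x\ge3\delta\}$, and $\delta$ may be taken as small as needed, we obtain the following, uniformly in $t$ and $N$.
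\begin{itemize}
\item[(a)] $\E^F[e^{\rho'(\psi)}]\le C$ for each smooth $\rho'\ge0$ with compact support in $\{x>0\}$.
\item[(b)] Each chaos mass $\int_{x>r}w\,dA_\psi$ is tight under $\P^F$.
\item[(c)] $\sup_{x=3r/2}|h_r|$ is tight under $\P^F$.
\end{itemize}
In (c), the domination controls only the supremum of $h_r$. The infimum is increasing, as is $F$, so by FKG its law under $\P^F$ dominates its law under $\P_{\rho,r}$.

\emph{Changing $\rho$.} Adding $\rho'\ge0$ to $\rho$ multiplies the partition function by $\E^F[e^{\rho'(\psi)}]$. This factor is at most $C$ by (a), and at least $\E_{\rho,r}[e^{\rho'(\psi)}]>0$ by FKG. Any two choices of $\rho$ have a common upper bound, so they give comparable functions.

\emph{Changing $r$.} If $0<J\le C$ and $\ln J$ is tight under $\P^F$, then $\E^F[J]\asymp1$. By (b), this applies to $J=e^{-(A_{r'}-A_r)}$ with $r'>r$. Thus all the functions $Z_{\rho,r}$ are comparable.

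\emph{The disk.} In cylinder coordinates the Liouville field is
\[
X+c+H-Qx=\psi+H_\partial+u,\qquad u=\sum_i\alpha_i(G(\cdot,z_i)-x)+\sigma x .
\]
The function $u$ is harmonic near $x=0$, and $\partial_xu=\sigma$ on $x=0$. Take $r$ small and $v$ smooth, compactly supported and equal to $u$ on $\Omega_{2r}$. By \eqref{CM},
\[
\Pi(1,-t)=C\Lambda[e^{\rho_v(\psi)+tL-A_r}J],\qquad J=\exp\Big(-\int_{x>r}e^{\gamma(u-v)}dA_{\psi+H_\partial}\Big).
\]
The last integral is finite by \eqref{seiberg}, so (b) gives $\Pi(1,-t)\asymp Z_{\rho_v,r}(t)$.

\emph{The finite cylinder.} Dilate $\Sigma_T$ to circumference $2\pi$. The area term is then on $\Omega_r$, with $r=2\pi/T$, and the Dirichlet condition is at $R=2r$. The deterministic part of the field is $H_\partial+u$, where $u$ is smooth and harmonic and $\partial_xu=0$ on $x=0$. Take $v=u$ on $\Omega_{3r/2}$. By \eqref{dens} and \eqref{CM},
\[
Z_T(t)=C\Lambda\big[e^{\rho_v(\psi)-q_R(\psi-v)+tL-A_r}\big].
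\]
Let $\rho_0$ be a smooth rotation invariant probability density with compact support in $\{x>r\}$. Then $\rho_0(h_r)=\hat\psi_0$, and conditioning on $\F_r$ yields
\[
Z_T(t)=C\Lambda\big[e^{(\rho_v+\rho_0)(\psi)+tL-A_r}J\big],\qquad J=e^{-\hat\psi_0-q_R(\psi-v)} .
\]
By \eqref{dens}, $J\le C$ and $|\ln J|\le C(1+\sup_{x=3r/2}|h_r|^2)$. We conclude with (c).
\end{proof}

\subsection{One boundary insertion}

We will use the following approximation on $\Sigma_T$. By Girsanov's theorem, weighting $\psi$ by $\prod_j\epsilon^{\beta_j^2/4}e^{\beta_j\psi_\epsilon(s_j)/2}$ multiplies the measure by a constant independent of small $\epsilon$. It also shifts the field by $\sum_j\frac{\beta_j}2G_T(\cdot,s_j)$, with $\ln|\cdot-s_j|$ replaced by $\ln(|\cdot-s_j|\vee\epsilon)$. As $\epsilon\to0$, the shifted areas and lengths converge almost surely to those of $\phi$, by dominated convergence. Hence so do the expectations of their bounded continuous functions.

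\begin{lemma}\label{lem:mono}
The ratio $Z_T(t)/Z_T(0)$ is nondecreasing in each $\beta_j$.
\end{lemma}

\begin{proof}
With regularized insertions and the length truncated at $N$, this is Lemma \ref{lem:fkg}, because $\psi_\epsilon(s_j)$ is increasing. Let $\epsilon\to0$ and then $N\to\infty$.
\end{proof}

Write $g_\beta(t)$ for $Z_{2\pi}(t)$ with a single insertion of weight $\beta$.

\begin{lemma}\label{lem:one}
For every $\beta<Q$, we have $g_\beta(t)\asymp(\theta_\beta-\theta(t))_+^{-1}$ on $[0,\kappa]$.
\end{lemma}

\begin{proof}
Let $\beta>0$ and choose $\alpha\in(Q-\beta/2,Q)$. By Proposition \ref{prop:bulk} we may replace $g_\beta(t)$ by the function $\Pi(1,-t)$ of Theorem \ref{th:exact}(1). By \eqref{Sasymp}, the squared modulus in $I$ is comparable to $e^{-4\theta_\beta|u|/\gamma}$. So $I$ is analytic for $|\operatorname{Re}\theta|<\theta_\beta$, and $I(\theta)\asymp(\theta_\beta-\theta)^{-1}$ on $[0,\theta_\beta)$.

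Now $\Pi(1,\cdot)$ is the Laplace transform of a positive measure. By Landau's theorem \cite[Chapter II]{Wid}, its abscissa of convergence is a singular point. Since $I(\arccos(\mu_\partial/\kappa))$ is analytic on $(\kappa\cos(\theta_\beta\wedge\pi),\kappa)$, the transform converges on this interval, and the identity of Theorem \ref{th:exact}(1) holds there. Monotone convergence, and monotonicity in $t$, give the remaining values of $t$.

For $\beta\le0$, Lemma \ref{lem:mono} gives $0<g_\beta(0)\le g_\beta(t)\le Cg_{\gamma/2}(\kappa)<\infty$. This is the claim, because $\theta_\beta>\pi$.
\end{proof}

\subsection{Several boundary insertions}

We regard $y$ as time. On $\Sigma_T$ we have $\psi=\sum_{k\ge0}\xi_k(y)\cos(\omega_kx)$, where $\omega_k=(k+\frac12)\frac\pi2$ and the $\xi_k$ are independent $T$-periodic Ornstein--Uhlenbeck processes with rates $\omega_k$. Let $\nu$ be the product of the invariant laws of the corresponding processes on $\R$. Let $p_\tau(a,b)$ be the product of their transition densities with respect to these laws. Since $\sum_ke^{-\omega_k\tau}<\infty$, this product converges in $L^2(\nu\otimes\nu)$, and it is symmetric and almost everywhere positive.

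Cut $\Sigma_T$ along $m\ge2$ segments $\{y=\text{const}\}$ into rectangles of lengths $\tau_i$. The traces $a_1,\dots,a_m$ of $\psi$ have law proportional to $\prod_ip_{\tau_i}(a_i,a_{i+1})\nu(da_i)$, where $a_{m+1}=a_1$. Given the traces, the fields in the rectangles are independent. Each is a harmonic function $h$ plus a GFF with Dirichlet condition on three sides, whose covariance we call $G^\square$.

To a functional $\Phi\ge0$ of the field in a rectangle of length $\tau$, attach the kernel $p_\tau(a,b)\E[\Phi\mid a,b]$. It does not depend on $T$, and reflecting the rectangle transposes it. If $\Phi_i$ has kernel $K_i$, then
\begin{equation}\label{glue}
\E\Big[\prod_i\Phi_i\Big]=C\int\prod_iK_i(a_i,a_{i+1})\,\nu(da_i)\le C\prod_i\|K_i\|_2 .
\end{equation}
The inequality is Cauchy--Schwarz together with the submultiplicativity of the Hilbert--Schmidt norm.

Let $s$ be the midpoint of the Neumann side. Denote by $K^\beta_{\tau,t}$ the kernel of $\exp(\frac\beta2h(s)+tL^\square-A^\square)$, where $L^\square$ and $A^\square$ are the length of the Neumann side and the area of $\{x<1\}$ in the rectangle, for the field $\psi+\frac\beta2G^\square(\cdot,s)$. This kernel is symmetric, almost everywhere positive, and nondecreasing in $t$. The harmonic part has covariance $G_T-G^\square$, so Girsanov's theorem gives the following rule. If each insertion is the midpoint of one of the rectangles, then $Z_T(t)$ is a constant times the cyclic integral in \eqref{glue} of the kernels $K^\beta_{\tau_i,t}$, with $\beta=0$ for the rectangles without insertion.

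\begin{lemma}\label{lem:kernel}
Fix $\tau>0$ and $\beta<Q$. On the set of $t\in[0,\kappa]$ such that $g_\beta(t)<\infty$,
\[
\|K^\beta_{\tau,t}\|_1\asymp\|K^\beta_{\tau,t}\|_2\asymp g_\beta(t).
\]
\end{lemma}

\begin{proof}
Write $K=K^\beta_{\tau,t}$. By the rule above, $\|K\|_2^2=CZ_{2\tau}^{\beta,\beta}(t)$, the partition function with two antipodal insertions. Now cut $\Sigma_{2\tau}$ into four rectangles of length $\tau/2$, so that the insertions are at corners. On one of them let
\[
\Phi=\epsilon^{\beta^2/8}\exp\Big(\frac\beta4\tilde\psi_\epsilon+t(L^\square\wedge N)-A^\square\Big).
\]
Here $\tilde\psi_\epsilon$ is the average of $\psi$ on the quarter circle of radius $\epsilon$ about the insertion, and the length and area are those of $\psi$. Let $R$ be the kernel of $\Phi$. Four alternately reflected copies of $\Phi$ tile $\Sigma_{2\tau}$ and produce two regularized insertions of weight $\beta$. By \eqref{glue}, the expectation of their product is at most $C\|R\|_2^4$. Two copies tile $\Sigma_\tau$ and produce one insertion, and the expectation of their product equals $C\|R\|_2^2$. Letting $\epsilon\to0$ and then $N\to\infty$, we get $Z^{\beta,\beta}_{2\tau}(t)\le CZ^\beta_\tau(t)^2$. Proposition \ref{prop:bulk} then gives
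\begin{equation}\label{L2}
\|K\|_1\le\|K\|_2\le Cg_\beta(t).
\end{equation}
In particular $W=K^0_{\tau,\kappa}$ belongs to $L^2$, by Lemma \ref{lem:one}. Using $\Sigma_{2\tau}$ with one insertion, we have for every $M>0$
\[
g_\beta(t)\le C\int KW\,d\nu^{\otimes2}\le CM\|K\|_1+C\|K\|_2\,\|W\one_{W>M}\|_2 .
\]
By \eqref{L2}, the last term is at most $g_\beta(t)/2$ for a large $M$ independent of $t$. Hence $g_\beta(t)\le C\|K\|_1$.
\end{proof}

\begin{proof}[Proof of \eqref{rate}]
By Proposition \ref{prop:bulk} and Lemma \ref{lem:one}, it suffices to show that $Z_{2\pi}(t)\asymp\prod_jg_{\beta_j}(t)$ when there are $n\ge1$ boundary insertions. Center disjoint rectangles of a small length $\tau$ at the $s_j$. They are separated by $n$ rectangles of lengths $\tau_j$.

Suppose first that all $g_{\beta_j}(t)$ are finite. The upper bound follows from \eqref{glue}, Lemma \ref{lem:kernel} and $g_0(\kappa)<\infty$. For the lower bound, work on the probability space $\nu^{\otimes2n}$ and put
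\[
K=\prod_jK^{\beta_j}_{\tau,t}(a_j,b_j),\qquad W=\prod_jK^0_{\tau_j,0}(b_j,a_{j+1}).
\]
Then $\|K\|_1\asymp\|K\|_2\asymp\prod_jg_{\beta_j}(t)$, while $W$ is almost everywhere positive and does not depend on $t$. For a small $\eta>0$ independent of $t$,
\[
CZ_{2\pi}(t)\ge\int KW\ge\eta\Big(\|K\|_1-\|K\|_2\,\nu^{\otimes2n}(W\le\eta)^{1/2}\Big)\ge\frac\eta2\|K\|_1 .
\]
This lower bound tends to infinity as $t$ increases to the first value, if any, at which some $g_{\beta_j}$ is infinite. By monotonicity, $Z_{2\pi}(t)=\infty$ from that value on.
\end{proof}

\subsection{Divergence for $t>\kappa$}

Fix $t>\kappa$ and $r=1$. By Proposition \ref{prop:bulk} and Lemma \ref{lem:mono} we may assume that all $\beta_j\le0$, and it is enough to find one $\rho$ with $Z_{\rho,r}(t)=\infty$.

Let $\Gamma$ be the boundary circle with small arcs around the $s_j$ removed. Choose these arcs and $q>1$ so that $t_1:=tq^{-1/2}|\Gamma|/2\pi>\kappa$. Since $\beta_j\le0$, there is a smooth compactly supported $f$ with $f\ge H_\partial$ on $\Omega_r$ and $f=H_\partial$ on $\Gamma$. Let $q'$ be the exponent conjugate to $q$, and take $0<p<1/(2q')$.

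In the setting of Theorem \ref{th:exact}(2), the zero mode has weight $e^{-\gamma pc/2}$. Substituting $\ell=e^{\gamma c/2}\mathcal L$, we find that the contribution of $\{\ell>1\}$ to $\Pi(1,-t_1)$ is
\[
C\int_1^\infty\ell^{-p-1}e^{t_1\ell}\int_0^\infty u^{p-1}e^{-\kappa^2u/4-\ell^2/u}\,du\,d\ell .
\]
This is infinite, since the inner integral is at least $e^{-\kappa\ell}/(C\ell)$. Pass to the cylinder, apply \eqref{CM} with a rotation invariant $v$ equal to $-\gamma px/2$ on $\Omega_{2r}$, and drop the area outside $\Omega_r$. Writing $|L_\psi|$ for the total length, we get
\[
\Lambda\big[e^{\rho_v(\psi)+t_1|L_\psi|-A_\psi(\Omega_r)}\one_{|L_\psi|>1}\big]=\infty .
\]
Now $t_1|L_\psi|$ is the average of $tq^{-1/2}L_\psi(\Gamma')$ over the rotations $\Gamma'$ of $\Gamma$. By Jensen's inequality and rotation invariance,
\[
\Lambda\big[e^{\rho_v(\psi)+U}\one_{|L_\psi|>1}\big]=\infty,\qquad U=tq^{-1/2}L_\psi(\Gamma)-A_\psi(\Omega_r).
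\]
Put $\rho=-q\rho_v$, which has positive mass, and $\xi=\rho(\psi)+\frac1{2\pi}\int\nabla f\cdot\nabla\psi$. H\"older's inequality gives
\[
\infty=\Lambda\big[e^{\xi+qU}\big]^{1/q}\ \Lambda\big[e^{q'(\rho_v(\psi)-\xi/q)}\one_{|L_\psi|>1}\big]^{1/q'} .
\]
In the second factor the coefficient of $c$ is $-\gamma pq'$. Integrating over $c$ leaves the expectation of $|L_X|^{2pq'}$ times a lognormal variable, which is finite because $2pq'<1$. So the first factor is infinite. Shifting $\psi$ by $f-\gamma^{-1}\ln q$, we obtain
\[
\infty=\Lambda[e^{\xi+qU}]=C\Lambda\big[e^{\rho(\psi)+tL_{\psi+f}(\Gamma)-A_{\psi+f}(\Omega_r)}\big]\le CZ_{\rho,r}(t).
\]
This completes the proof of Theorem \ref{th:rate}.\qed

\section{The case $\gamma=2$}\label{sec:crit}

It remains to prove Theorem \ref{th:exact} at $\gamma=2$, which we do by letting $\gamma\uparrow2$. For a log-correlated field in dimension $d$, the chaos with parameter $\sqrt{2d}-\delta$, divided by $\delta$, converges locally in probability to twice the derivative measure as $\delta\to0$. This limit is $\sqrt{2\pi}$ times the Seneta--Heyde measure. See \cite[Theorem 1.1]{APS}, \cite[Theorem 3.1]{Pow} and \cite{Lac}. We apply this to $X$ in the bulk and to $X/\sqrt2$ on the boundary. With $\delta=2-\gamma$, the measures
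\begin{equation}\label{hat}
\hat A^\gamma=\frac{A^\gamma}{\sqrt{2\pi}\,\delta},\qquad\hat L^\gamma=\frac{L^\gamma}{\sqrt\pi\,\delta}
\end{equation}
converge in probability to the critical area and length, against continuous functions with compact support in $\D$ and on $\partial\D$ respectively.

On compact sets, their moments of any order $p\in(0,1)$ are bounded uniformly in $\gamma$ near $2$. Indeed, by Kahane's inequality it suffices to treat the dyadic Gaussian cascade, as in \cite[Appendix B]{DRSV}. By the maximal inequality for the critical additive martingale, some branch exceeds the critical line by $b$ with probability at most $e^{-b}$. Off this event, the expected mass is at most the probability that a Gaussian walk with drift of order $-\delta$ never exceeds $b$, which is at most $C\delta(1+b)$. Taking $b=\ln u$, we see that the mass exceeds $\delta u$ with probability at most $C(1+\ln u)/u$ for $u\geq1$.

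We must also rule out an escape of mass to the boundary or to the insertions. A statement of this kind for quantum disks is in \cite[Section 4]{AHPS}. Our proof uses the barrier method for branching random walks.

\begin{proposition}\label{prop:crit}
Fix insertions with $\alpha_i,\beta_j<2$. As $\gamma\uparrow2$, the total masses $\hat{\mathcal A}^\gamma$ and $\hat{\mathcal L}^\gamma$, normalized as in \eqref{hat}, converge in probability to the critical masses $\mathcal A$ and $\mathcal L$.
\end{proposition}

\begin{proof}
It suffices to show that small neighborhoods of the boundary carry little area, and that small neighborhoods of the insertions carry little area and length, in probability and uniformly in $\gamma\in[1.9,2)$. By conformal covariance we may work near $[-1,1]$ in the upper half-plane, with a field $X$ whose covariance is $-\ln(|z-z'||z-\overline{z'}|)$ plus a constant on a large half-disk.

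Let $X_k(x)$ be the average of $X$ on the half-circle of center $x\in[-1,1]$ and radius $2^{-k}$. It is a Gaussian random walk in $k$ with step variance $2\ln2$. On the unit half-disk, the field $X(x+2^{-n}\cdot)-X_n(x)$ has a fixed law and is independent of $(X_k(x))_{k\le n}$. Put $V_k(x)=2k\ln2-X_k(x)$.

For an interval $I$ of length $2^{-k}$ we have $\E[\sup_Ie^{-V_k}]\le C2^{-k}$. To see this, subtract $X_{k-1}$ at the center of $I$, which leaves an independent continuous Gaussian process of fixed law. By a union bound, the event
\[
E_b=\{V_k(x)\ge-y_k\text{ for all }k\ge0,\ x\in[-1,1]\},\qquad y_k=b+2\ln(k+1),
\]
fails with probability at most $Ce^{-b}$, for $b\ge0$.

The boxes $x+2^{-n}([-\frac12,\frac12]\times[\frac14,\frac12])$, with $n\ge N$ and $x\in2^{-n}\Z\cap[-1,1]$, cover $B_N=[-1,1]\times(0,2^{-N-1}]$. Since $Q\ge2$, the $\hat A_X^\gamma$-mass of such a box is at most $e^{-\gamma V_n(x)}\zeta$. Here $\zeta$ is independent of $(V_k(x))_{k\le n}$, and $\E[\zeta^p]\le C$ for $p=0.55$. Under the weight $2^ne^{-V_n(x)}$, whose mean is constant, $V_k(x)$ becomes a walk $S_k$ with centered Gaussian steps and a Gaussian starting point. The ballot estimate \cite[Section 2]{AS} states that, for $y,j\ge0$,
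\[
\P\Big(\min_{k\le n}S_k\ge-y,\ S_n+y\in[j,j+1]\Big)\le C(1+y)(1+j)(n+1)^{-3/2}.
\]
Since $0.04\le\gamma p-1\le0.1$, subadditivity gives
\begin{align*}
\E\big[\hat A_X^\gamma(B_N)^p\one_{E_b}\big]&\le C\sum_{n\ge N}\E\big[e^{-(\gamma p-1)S_n}\one_{\min_{k\le n}S_k\ge-y_n}\big]\\
&\le C\sum_{n\ge N}\frac{(1+y_n)e^{y_n/10}}{(n+1)^{3/2}}\le Ce^b(N+1)^{-1/4}.
\end{align*}
By Markov's inequality and optimization in $b$,
\begin{equation}\label{layer}
\P\big(\hat A^\gamma_X(B_N)>u\big)\le Cu^{-p/2}(N+1)^{-1/8}.
\end{equation}
This treats the boundary away from the insertions.

By \eqref{layer}, the area of the unit half-disk also has a uniformly bounded moment of some small order $\eta>0$. Consider an insertion $\beta$ at $0$. By scaling, the area of $\{2^{-k-1}<|z|\le2^{-k}\}$, weighted by $|z|^{-\gamma\beta}$, has $\eta$-th moment at most
\[
C2^{-k\eta\gamma(Q-\beta)}\E[e^{\eta\gamma X_k(0)}]\le C2^{-k\eta\gamma(2-\beta-\eta\gamma)}.
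\]
This is uniformly summable for small $\eta$. The same scaling argument, with the moment bounds on compact sets, treats the length near $s_j$ and the area near $z_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact} for $\gamma=2$]
Keep the insertion weights fixed and let $\gamma\uparrow2$. By scaling, both statements hold for $(\hat{\mathcal A}^\gamma,\hat{\mathcal L}^\gamma)$ with $\kappa$ replaced by
\[
\hat\kappa_\gamma=\Big(\sin\frac{\pi\gamma^2}4\Big)^{-1/2}\frac{\sqrt\pi\,\delta}{(\sqrt{2\pi}\,\delta)^{1/2}}\ \longrightarrow\ (2\pi)^{-1/4}.
\]
Statement (2) passes to the limit by Proposition \ref{prop:crit} and the uniform moment bound on the length. In (1), the integral over $c$ is at most $C(\hat{\mathcal A}^\gamma)^{-\sigma/\gamma}$, which is uniformly integrable by Lemma \ref{lem:convex}(3). So the partition functions converge to the critical one, which is positive and finite. By \eqref{Sasymp}, $I(\theta)$ also converges. The ratio of the two therefore remains independent of $\theta$.
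\end{proof}

\section{The boundary length and planar quadrangulations}

Assume \eqref{seiberg}. Under the unit volume Liouville measure of \cite[Section 3.6]{HRV}, the boundary length is $\ell=\mathcal L/\sqrt{\mathcal A}$, sampled from the probability measure $\P^1\propto\mathcal A^{-\sigma/\gamma}\P$. Theorem \ref{th:rate} gives its Gaussian tail constant, and can thus be read as a sharp isoperimetric inequality.

\begin{corollary}
The expectation $\E^1[e^{\lambda\ell^2}]$ is finite for $\lambda<t_c^2/4$ and infinite for $\lambda>t_c^2/4$.
\end{corollary}

\begin{proof}
The substitution $u=e^{\gamma c/2}\sqrt{\mathcal A}$ gives $\Pi(1,-t)=C\,\E^1[\int_0^\infty u^{2\sigma/\gamma-1}e^{t\ell u-u^2}du]$. For fixed $t>0$, the inner integral is comparable to $(1+\ell)^{2\sigma/\gamma-1}e^{t^2\ell^2/4}$.
\end{proof}

The conjecture of \cite[Section 5]{HRV} relates quadrangulations with a boundary to the case $\alpha_1=\beta_1=\gamma=\sqrt{8/3}$. The limiting weight of volume $V$ and length $l$ computed there is $V^{-3/2}l^{1/2}e^{-\mu V-\mu_\partial l-9l^2/(16V)}$. Its total mass is $C(\mu_\partial+\frac32\sqrt\mu)_+^{-1/2}$. This agrees with \eqref{rate}, which gives the exponent $-\frac12$ for one boundary insertion of weight $\gamma$.

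\begin{remark}
We have used the expression \eqref{Pi}, in which the cutoffs are already removed. It is the analytic continuation in $\mu_\partial$ of the partition function of \cite{HRV}. We make no claim about the regularized partition functions when $\mu_\partial<0$. Also, if $\Pi(\mu,-t)<\infty$, the integral converges absolutely for every bounded complex function $\mu_\partial$ on $\partial\D$ with $\operatorname{Re}\mu_\partial\ge-t$. We have not determined the exact domain for nonconstant $\mu_\partial$.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:fkg}}\label{app:fkg}

The inequality is preserved when $V$, or the two bounded variables, converge in probability. So we may assume that $w$ is continuous with compact support in the interior, that $\gamma<2$ by \eqref{hat}, and that both variables have the form $f(\psi(g_1),\dots,\psi(g_k))$.

Take nested equilateral triangulations of mesh proportional to $2^{-n}$. On $\Sigma_T$, choose them so that $\{x=0\}$ is a union of edges. Consider the piecewise affine hat functions $e_v$ whose support lies in the domain and avoids the Dirichlet boundary. Their spans increase to a dense subspace of the Cameron--Martin space. Let $\psi_n=\sum_va_ve_v$ be the corresponding projection of $\psi$. The vector $(a_v)$ has density proportional to
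\[
\exp\Big(-\frac1{8\sqrt3\,\pi}\sum_\triangle\ \sum_{uv\text{ edge of }\triangle}(a_u-a_v)^2\Big),
\]
where $\triangle$ runs over the triangles and $a_v=0$ at the other vertices. Put
\[
M_\triangle=\E\Big[\int_\triangle w\,dA_\psi\,\Big|\,\psi_n\Big]=\int_\triangle w_ne^{\gamma\psi_n},\qquad V_n=\sum_\triangle\chi(M_\triangle),\qquad\chi(m)=\eta\ln(1+m/\eta).
\]
Here $w_n\ge0$ is deterministic and $\eta=(4\sqrt3\,\pi\gamma^2)^{-1}$. Since $\chi$ is concave and $0\le e_v\le1$, for each edge $uv$ of $\triangle$ we have
\[
\partial_{a_u}\partial_{a_v}\chi(M_\triangle)\le\gamma^2M_\triangle\,\chi'(M_\triangle)\le\frac1{4\sqrt3\,\pi}.
\]
Consequently, after weighting by $\exp(\E[\xi\mid\psi_n]-V_n)$, the logarithm of the density of $(a_v)$ still has nonnegative mixed derivatives. The finite dimensional FKG inequality \cite{KR} applies, and each $\psi_n(g_i)$ is nondecreasing in $(a_v)$.

It remains to check that $V_n\to V$ in probability. The martingale $\sum_\triangle M_\triangle$ converges to $V$. Take $1<p<\min(2,4/\gamma^2)$. Then $0\le m-\chi(m)\le Cm^p$. By Jensen's inequality and the scaling of chaos moments \cite{RV},
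\[
\sum_\triangle\E[M_\triangle^p]\le C2^{2n}2^{-n(\gamma Qp-\gamma^2p^2/2)}=C2^{-n(p-1)(2-\gamma^2p/2)}\longrightarrow0 .
\]
The weights are bounded in $L^2$, so the inequality passes to the limit.\qed

\subsection{Proof of Lemma \ref{lem:down}}\label{app:down}

Condition on $\F_\delta$ and write $\mathbf E$ for the conditional expectation. On $\{x>\delta\}$ we have $\psi=f+Y$, where $f$ is smooth and $Y$ is a Dirichlet GFF weighted by $e^{-V}$ for a chaos mass $V$. All constants below are independent of $f$.

The weight is bounded, so by Cauchy--Schwarz the mean $\mathbf EY$ belongs to the Cameron--Martin space. It is nonpositive by Lemma \ref{lem:fkg}. Thus $m=\mathbf E\psi$ is locally in $H^1$ and locally bounded above. We will bound $m$ near $\{x=2\delta\}$ independently of $f$.

\medskip\noindent\emph{Step 1: constant boundary data.} Let $Y'$ be the Dirichlet GFF on $\D$, and put $M=A_{Y'}(\frac12\D)$ and $u(k)=-\ln\E[\exp(-e^{\gamma k}M)]$. By Lemma \ref{lem:convex}, $u$ is convex and nondecreasing, and for $k\geq0$
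\[
e^{-u(k)}\le\P(\ln M\le-\gamma k/2)+\exp(-e^{\gamma k/2})\le Ce^{-k^2/C}.
\]
Hence there is $a\in(0,\frac13]$ such that $u'(k)\ln2\ge ak-C$ for all real $k$. Let $\E_k$ be the expectation under the weight $\exp(-e^{\gamma k}M)$. For $\eta\le\frac12$, the covariance of $Y'$ with the circle average $Y'_\eta(0)$ is at least $\ln2$ on $\frac12\D$. Gaussian integration by parts gives
\begin{equation}\label{push}
\E_k[Y'_\eta(0)]\le-\gamma e^{\gamma k}\E_k[M]\ln2=-u'(k)\ln2\le C-ak .
\end{equation}

\noindent\emph{Step 2: a contraction.} Let $D$ be a disk of center $z$ and radius $\epsilon$ whose double $2D$ lies in $\{\delta<x<3\delta\}$. Suppose that $m\le s$ almost everywhere on $2D$. Write $C_\epsilon=C(1+|\ln\epsilon|)$.

Given the field outside $D$, the field in $D$ is its harmonic extension $\mathfrak h$ plus a Dirichlet GFF weighted by $\exp(-A_{\psi+H_\partial}(D))$. After rescaling $D$ to $\D$, this area is the sum of $e^{\gamma k}M$ and of another chaos mass, where $k=\inf_{D/2}\mathfrak h-C_\epsilon$. By Lemma \ref{lem:fkg}, removing the second term can only increase the mean of a circle average. So \eqref{push} gives, for the circle averages of $m$,
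\[
m_{\eta\epsilon}(z)\le\bar{\mathfrak h}(z)-a\,\mathbf E\big[\inf_{D/2}\mathfrak h\big]+C_\epsilon,\qquad\eta\le\tfrac12 .
\]
Here $\bar{\mathfrak h}=\mathbf E\mathfrak h$ is the harmonic extension of $m$ from $\partial D$, so $\bar{\mathfrak h}\le s$.

By the Poisson formula, $\sup_{D/2}|\mathfrak h-\bar{\mathfrak h}|$ is at most $C$ times the mean of $|\mathfrak h-\bar{\mathfrak h}|$ on $\partial(\frac34D)$. By Lemma \ref{lem:convex}(2), its expectation is at most $C_\epsilon$. Harnack's inequality gives $s-\inf_{D/2}\bar{\mathfrak h}\le3(s-\bar{\mathfrak h}(z))$. Therefore
\begin{equation}\label{contract}
m_{\eta\epsilon}(z)\le(1-a)s-(1-3a)(s-\bar{\mathfrak h}(z))+C_\epsilon\le(1-a)s+C_\epsilon .
\end{equation}

\noindent\emph{Step 3: iteration.} Let $s_n$ be the essential supremum of $m$ on $\{|x-2\delta|<\delta(\frac12-2^{-n-2})\}$. The sequence $(s_n)$ is bounded, by a number that may depend on $f$. Apply \eqref{contract} with $\epsilon=\delta2^{-n-5}$ and let $\eta\to0$. By Lebesgue's differentiation theorem,
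\[
s_n\le(1-a)s_{n+1}+C(n+1).
\]
Iterating, we get $s_0\le C\sum_{n\ge0}(1-a)^n(n+1)$, which does not depend on $f$.

Finally, $\mathbf Eh_{2\delta}$ is the harmonic extension of $m$ from $\{x=2\delta\}$, so it is at most $s_0$. By the Poisson formula, $h^*-s_0$ is at most $C$ times the mean of $|h_{2\delta}-\mathbf Eh_{2\delta}|$ on $\{x=5\delta/2\}$. Jensen's inequality and Lemma \ref{lem:convex}(2) give $\mathbf E[e^{\lambda h^*}]\le C$.\qed

\end{document}
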